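\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\GG}{\mathcal G}
\newcommand{\JJ}{\mathcal J}
\newcommand{\EE}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}{\smallskip\noindent$\bullet$ }

\begin{document}
\title[Relaxation and flocking for topological interactions]{Relaxation and spontaneous flocking for topological interactions of Boltzmann type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the large-time behaviour of the kinetic equation of Blanchet and Degond, in which a follower copies the velocity of a leader chosen by its proximity rank. Its solutions on the torus were conjectured to converge to spatially homogeneous states. We disprove this for every non-constant, non-increasing $C^1$ kernel and in every dimension: there are smooth data whose solutions converge to a non-uniform flock moving at a single velocity, on the torus and in the whole space. The same data relax exponentially on the torus when their velocities are sufficiently dilated. For continuous kernels bounded by $2$, an optimal constant, we prove an $H$-theorem and classify all solutions of finite entropy: they become homogeneous, or form bands, or flock. If such a kernel is also positive and $C^1$, the conjecture holds for data of Maxwellian type of any size.
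\end{abstract}
\maketitle

\section{Introduction}
An interaction is called topological when an agent reacts to the rank of its neighbours and not to their distance. The notion comes from observations of starlings by Ballerini et al.~\cite{Ball}, who proposed it as the reason why a flock keeps its cohesion. A basic question about any topological rule is therefore whether it produces a flock.

Blanchet and Degond~\cite{BD} combined ranks with the ``Choose the Leader'' dynamics of~\cite{CDW}. Particles move freely and, at random times, take the velocity of a leader drawn with a weight $K$ that depends on its normalised rank. Assuming propagation of chaos, they obtained the equation
\begin{equation}\label{eq:BD}
\partial_t f+v\cdot\nabla_x f=\rho(x)\int K\big(M_\rho(x,|x-y|)\big)f(y,v)\dd y-f,
\end{equation}
where $\rho=\int f\dd v$ and $M_\rho(x,s)$ is the mass of $\rho$ in the ball $B(x,s)$. The derivation was made rigorous by Degond and Pulvirenti~\cite{DP} for analytic kernels, and by Degond, Pulvirenti and Rossi~\cite{DPR} for Lipschitz kernels. A nearest-neighbour version was derived formally in~\cite{BD2}.

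Every function $G(v)$ is a stationary solution, and it is conjectured in~\cite[Section 5.1]{BD} that on a periodic domain every solution converges to one of them. The monokinetic waves $\rho_0(x-tv_*)\delta_{v_*}$ are an obvious exception, so the real question concerns data with dispersed velocities. To our knowledge, nothing has been proved on the large-time behaviour of~\eqref{eq:BD} for a non-constant kernel. Flocking has been studied for topological models of Cucker-Smale type, see~\cite{Has,ST,Shv} and the simulations of~\cite{MPRT}. In those models velocities are averaged, which contracts them. In~\eqref{eq:BD} they are only copied.

In this article we settle the conjecture and describe what replaces it. The key fact is that ranks are not reciprocal, so that some particles are copied more often than others. A velocity then behaves like an inherited trait under selection, with a fitness set by the shape of the flock. Selection narrows the velocity distribution, while the spread of velocities flattens the flock and so weakens selection. The outcome depends on whether the velocity variance is integrable in time. At a corner of the velocity support, selection can make the variance decay almost like $t^{-2}$, and the flock freezes. For Maxwellian data the variance cannot decay faster than $t^{-1}$, and the flock dissolves.

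The main new tools are an $H$-theorem for the entropy of the position given the velocity, and estimates which stay uniform when the velocity distribution collapses. We also use several known ideas. These are hypocoercivity~\cite{DMS} in the form of an observability inequality, in the spirit of~\cite{HL}, Doeblin's argument for non-conservative semigroups~\cite{BCG}, velocity averaging~\cite{GLPS}, and the use of a principal eigenvalue as a fitness, as in~\cite{PS}. The versions we need are proved below. The effect of non-reciprocity on flocks has been discussed in physics, for different models, in~\cite{PaS}.

The article is organised as follows. Section~\ref{sec:model} states the results. Section~\ref{sec:apriori} contains the $H$-theorem and a bound on the Fisher information. The classification is proved in Section~\ref{sec:class}, relaxation in Section~\ref{sec:relax} and flocking in Section~\ref{sec:flock}. A discussion and a conclusion follow in Sections~\ref{sec:disc} and~\ref{sec:concl}. The inequality behind the $H$-theorem is proved in the appendix.

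\section{The kinetic model and the main results}\label{sec:model}
\subsection{The model}
The domain $\Omega$ is the torus $\TT^d=\RR^d/\ZZ^d$, $d\ge1$, with geodesic distance $|x-y|$. In Theorem~\ref{thm:flock} it may also be $\RR^d$. The kernel $K:[0,1]\to[0,\infty)$ has bounded variation and $\int_0^1K=1$. For a probability density $\rho$ we set
\[
k_\rho(x,y)=K\big(M_\rho(x,|x-y|)\big),\qquad \GG_\rho h(x)=\rho(x)\int k_\rho(x,y)h(y)\dd y,\qquad A_\rho=\GG_\rho^*1 .
\]
Spheres are negligible, so for each $x$ the map $y\mapsto M_\rho(x,|x-y|)$ sends $\rho\dd y$ to the uniform law on $[0,1]$, as in the appendix of~\cite{BD}. Hence $\GG_\rho\rho=\rho$ and $\int A_\rho\rho=1$.

The initial data are of the form $f_0=F_0(x,v)\dd x\,g_0({\rm d}v)$, where $g_0$ is any probability measure on $\RR^d$ and each $F_0(\cdot,v)$ is a probability density. Write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. Since $|M_\rho-M_{\tilde\rho}|\le\|\rho-\tilde\rho\|_1$, we have
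\[
\int|k_\rho-k_{\tilde\rho}|(x,y)\,\rho(y)\dd y\le2\,{\rm Var}(K)\,\|\rho-\tilde\rho\|_1 .
\]
The right-hand side of~\eqref{eq:BD} is therefore Lipschitz in total variation. Picard iteration gives a unique global mild solution, which depends on $f_0$ in a Lipschitz way on bounded time intervals. It reads $f_t=u\dd x\,g_0({\rm d}v)$, where for each $v$
\[
\partial_tu+v\cdot\nabla u=\GG_{\rho(t)}u-u,\qquad u(0)=F_0(\cdot,v).
\]
Gradients are in $x$ unless otherwise stated. We put
\[
Z(t,v)=\int u\dd x,\qquad g_t=Z(t,\cdot)\,g_0,\qquad F=u/Z .
\]
Thus $g_t$ is the velocity distribution and $F(t,\cdot,v)$ is the law of the position given the velocity. The average in $v$ against $g_t$ is written $\av\cdot_t$, or $\av\cdot$ when the time is clear, so that $\rho=\av F$. We shall use
\[
\|U\|_{g_t}^2=\int\av{|U|^2}_t\dd x,\qquad H(t)=\int\av{F\log F}\dd x,\qquad \JJ(t)=\int\Big\langle\frac{|\nabla F|^2}{F}\Big\rangle\dd x .
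\]
The letters $c,C$ denote positive constants that do not depend on time or on $v$.

\subsection{Main results}
The first result concerns arbitrary data, under the assumption
\begin{equation}\label{A1}\tag{A1}
0\le K\le2,\qquad \theta:=\int_0^1|K-1|\dd r<1 .
\end{equation}
The second condition only excludes kernels with values in $\{0,2\}$. Every continuous kernel bounded by $2$, such as $2(1-r)$, satisfies~\eqref{A1}. So does the uniform choice among the nearest fraction $q>1/2$ of the population.

\begin{theorem}[Classification]\label{thm:class}
Assume~\eqref{A1} and $H(0)<\infty$. There exist a subspace $Y\subset\RR^d$ spanned by integer vectors, a velocity $v_\infty\in Y$, a piecewise affine path $X$ in $Y$ with $\dot X(t)\to v_\infty$, and a probability density $\rho_\infty$ invariant under translations along $Y^\perp$, such that
\begin{equation}\label{eq:wave}
\big\|f_t-\rho_\infty(x-X(t))\dd x\,g_t({\rm d}v)\big\|_{TV}\longrightarrow0\qquad(t\to\infty),
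\end{equation}
and the orthogonal projection of $g_t$ on $Y$ converges weakly to $\delta_{v_\infty}$.

If $d=1$ and $\|F_0\|_{g_0}<\infty$, then $g_t$ itself converges weakly to a probability measure.
\end{theorem}
When $Y=\{0\}$ the solution becomes homogeneous. When $Y=\RR^d$ it becomes a monokinetic travelling wave, that is, a flock. In the other cases it forms bands or columns.

The second result says when the conjecture holds. For $\xi\in2\pi\ZZ^d$ we measure the spread of a velocity distribution by
\[
\Delta_\xi(g)=\min_{a\in\RR}\int\min\big(1,|\xi\cdot v-a|^2\big)g({\rm d}v),\qquad \Delta(g)=\inf_{\xi\ne0}\Delta_\xi(g),
\]
\[
\omega(g)=\sup_{\xi\neq0,\ a\in\RR}\int\big(1+|\xi\cdot v-a|\big)^{-1/2}g({\rm d}v).
\]
By compactness, $\Delta(g)>0$ if $g$ is not carried by an affine hyperplane.

\begin{theorem}[Relaxation]\label{thm:relax}
Let $K\in C^1$ and $\|F_0\|_{g_0}\le R$. Assume one of the following.
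\begin{itemize}
\item[(i)] (Maxwellian type.) $0<K\le2$, $\JJ(0)<\infty$, and $g_0$ has a density between two positive multiples of $e^{-V(v)}$, where $V\in C^2(\RR^d)$ has a Hessian bounded from above.
\item[(ii)] (Near equilibrium.) $\|F_0-1\|_{g_0}\le\varepsilon_K\,\Delta(g_0)$, where $\varepsilon_K>0$ depends only on $K$ and $d$.
\item[(iii)] (Large spread.) $\omega(g_0)\le\omega_0$, where $\omega_0>0$ depends only on $K$, $d$ and $R$.
\end{itemize}
Then there is a probability measure $G$, with $cg_0\le G\le Cg_0$, such that
\[
\|f_t-{\rm d}x\,G({\rm d}v)\|_{TV}\le Ce^{-ct}.
\]
\end{theorem}

The third result shows that the conjecture fails in general. We call \emph{profile} a compactly supported probability density $\bar\rho\in C^2(\Omega)$ such that $\{\bar\rho>0\}$ is connected. Lemma~\ref{lem:gap} below associates with it a unique Lipschitz function $\phi\ge0$ such that $\GG_{\bar\rho}^*\phi=\phi$ and $\int\phi\bar\rho=1$. The \emph{selection gradient} of the profile is
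\[
b=\int\bar\rho\,\nabla\phi\dd x\in\RR^d .
\]

\begin{theorem}[Spontaneous flocking]\label{thm:flock}
Let $\Omega$ be $\TT^d$ or $\RR^d$, and let $K\in C^1$ be non-increasing and non-constant. Then there exist $C^\infty$ profiles with $b\ne0$.

Fix a profile $\bar\rho$ with $b\neq0$, a number $J$, a velocity $v_*$, and a probability measure $\nu$ such that, for some $\gamma,\Lambda>0$ and $\alpha\in(0,1)$,
\begin{equation}\label{A2}\tag{A2}
{\rm supp}\,\nu\subset\{|w|\le1,\ b\cdot w\le-\gamma|w|\},\qquad \nu(|w|\le r)\ge e^{-\Lambda r^{-\alpha}}\quad(0<r\le1).
\end{equation}
Let $0<\varepsilon\le\varepsilon_0$, with $\varepsilon_0$ small enough. Let $g_0$ be the image of $\nu$ under $w\mapsto v_*+\varepsilon w$, and assume that for all $v\in{\rm supp}\,g_0$
\[
\|F_0(\cdot,v)-\bar\rho\|_1\le\varepsilon_0,\qquad\int\frac{|\nabla F_0|^2}{F_0}(x,v)\dd x\le J .
\]
Then
\[
\av{|v-v_*|^2}_t\le C\varepsilon^2(1+\varepsilon t)^{-2/(1+\alpha)},
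\]
and~\eqref{eq:wave} holds with $X(t)=\int_0^t\av v_s\dd s$ and a non-constant probability density $\rho_\infty$ such that $\|\rho_\infty-\bar\rho\|_1\le C\sqrt{\varepsilon_0}$.
\end{theorem}
The kernel may be supported in an arbitrarily small neighbourhood of $0$. In $\RR^d$, the theorem says that the group never disperses, although its initial velocities are spread out.

\begin{corollary}[Phase transition]\label{cor:main}
Let $\Omega=\TT^d$ and let $K\in C^1$ be non-increasing. The conjecture holds for all smooth compactly supported data if and only if $K\equiv1$. If $K\not\equiv1$, there are densities $F_0\in C^\infty(\TT^d)$, $F_0>0$, and $\nu\in C_c^\infty(\RR^d)$ such that the solution issued from $F_0(x)\,\varepsilon^{-d}\nu(v/\varepsilon)$ converges to a non-uniform flock for small $\varepsilon$, and relaxes exponentially to a homogeneous state for large $\varepsilon$.
\end{corollary}
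\begin{proof}
If $K\equiv1$ then $g_t=g_0$ has a density, so $Y=\{0\}$ in Theorem~\ref{thm:class}. Otherwise take a smooth profile with $b\ne0$, and orthonormal coordinates in which $-b$ is a positive multiple of $(1,\dots,1)$. Let $\nu$ be proportional to $\prod_j\exp\big(-(w_j(\ell-w_j))^{-1/2}\big)$ on $[0,\ell]^d$, where $\ell=d^{-1/2}$. It satisfies~\eqref{A2} with $\alpha=1/2$. Take $F_0=(1-\varepsilon_0/2)\bar\rho+\varepsilon_0/2$, whose Fisher information is at most that of $\bar\rho$. The latter is finite because $|\nabla\bar\rho|^2\le2\|\nabla^2\bar\rho\|_\infty\bar\rho$. Theorem~\ref{thm:flock} applies for small $\varepsilon$. Since $\omega(g_0)\le C\varepsilon^{-1/2}$, Theorem~\ref{thm:relax}~(iii) applies for large $\varepsilon$.
\end{proof}

\section{Selection equation and a priori estimates}\label{sec:apriori}
\subsection{The selection equation}
We set $F^\perp=F-\rho$ and
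\[
\delta(t,v)=\|F^\perp(t,\cdot,v)\|_1,\qquad I(t)=\av{\delta^2},\qquad\eta(t,x,v)=\int k_\rho(x,y)F^\perp(t,y,v)\dd y .
\]
The fitness of the velocity $v$ is $\lambda(t,v)=\int(A_\rho-1)F\dd x=\int\rho\,\eta\dd x$. With this notation, \eqref{eq:BD} becomes
\begin{equation}\label{eq:F}
\partial_tF+v\cdot\nabla F=\GG_\rho F-(1+\lambda)F,\qquad \GG_\rho F=\rho(1+\eta),\qquad\partial_tZ=\lambda Z,
\end{equation}
and we have
\begin{equation}\label{eq:coef}
\av\eta=\av\lambda=0,\qquad\eta,\lambda\ge-1,\qquad|\eta|,|\lambda|\le\|K\|_\infty\delta .
\end{equation}
In particular $cg_t\le g_{t+\tau}\le Cg_t$ for $0\le\tau\le1$. If $K\in C^1$, then
\begin{equation}\label{eq:pert}
\|k_\rho-k_{\tilde\rho}\|_\infty+\|\GG_\rho-\GG_{\tilde\rho}\|_{L^1\to L^1}\le C\|\rho-\tilde\rho\|_1 .
\end{equation}
On the torus $k_1$ is an even convolution kernel, so $A_1=1$. Since $\lambda=\int(A_\rho-1)F^\perp\dd x$, we deduce from~\eqref{eq:pert} that
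\begin{equation}\label{eq:lam}
|\lambda|\le C\|\rho-1\|_1\,\delta .
\end{equation}

\subsection{The $H$-theorem}
\begin{proposition}[$H$-theorem]\label{prop:H}
Assume~\eqref{A1} and $H(0)<\infty$. For $0\le s\le t$,
\[
H(t)+\frac{(1-\theta)^2}{216}\int_s^tI\le H(s).
\]
As $H\ge0$, it follows that $\int_0^\infty I<\infty$.
\end{proposition}
\begin{proof}
By~\eqref{eq:F}, $F(t,x,v)\le F_0(x-tv,v)+2\int_0^t\rho(s,x-(t-s)v)\dd s$. Jensen's inequality and Gronwall's lemma in the Orlicz space $L\log L$ show that $H$ is locally bounded. Along characteristics,
\[
\frac{\rm d}{{\rm d}t}\big[ZF\log F\big]=Z\big[(\GG_\rho F-F)\log F+\GG_\rho F-(1+\lambda)F\big],
\]
and $\GG_\rho F-(1+\lambda)F$ has zero integral in $x$. Hence
\[
H(t)-H(s)=\int_s^t\!\!\int\av{(\GG_\rho F-F)\log F}\dd x\dd t' .
\]
To justify this, differentiate $Z(F+\epsilon)\log(F+\epsilon)$ and let $\epsilon\to0$. The term $\GG_\rho F\log(F+\epsilon)$ converges monotonically, and the others by domination.

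Since $\av{\GG_\rho F-F}=0$ at each $x$, we may replace $\log F$ by $\log h$, where $h=F/\rho$. For almost every $v$, $h(\cdot,v)$ is a probability density with respect to $\rho\dd x$, and $\GG_\rho F=\rho Ph$ with $Ph(x)=\int k_\rho(x,y)h(y)\rho(y)\dd y$. Lemma~\ref{lem:key} in the appendix gives
\[
\int(\GG_\rho F-F)\log h\dd x\le-\frac{(1-\theta)^2}{216}\,\delta^2 .\qedhere
\]
\end{proof}

\subsection{Fisher information}
Here $K\in C^1$ and $\Omega$ is $\TT^d$ or $\RR^d$. In $\RR^d$, the divergence theorem for the field $s^{d-1}z/|z|^d$ outside $B(0,s)$ shows that the integral of $\rho$ over a sphere is at most $\|\nabla\rho\|_1$. On the torus we apply this to $\rho$ multiplied by a cut-off function. Moreover $|\nabla_xM_\rho|\le\|\nabla\rho\|_1$ and $\|\nabla\rho\|_1^2\le\int|\nabla\rho|^2/\rho\le\JJ$. Thus
\begin{equation}\label{eq:lip}
|\partial_sM_\rho|+|\nabla_xk_\rho|+|\nabla_yk_\rho|\le C\|\rho\|_{W^{1,1}}\le C\big(1+\sqrt\JJ\big).
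\end{equation}

\begin{proposition}[Uniform regularity]\label{prop:J}
If $\JJ(0)<\infty$ and $1+\eta\ge\kappa>0$ on $[0,T]$, then on this interval
\[
1+\JJ(t)\le(1+\JJ(0))\exp\Big(\frac C\kappa\int_0^tI\Big).
\]
\end{proposition}
\begin{proof}
The functional $j(u)=\iint|\nabla u|^2/u\dd x\,g_0({\rm d}v)$ is convex, lower semicontinuous and invariant under free transport. Duhamel's formula for $u$ therefore gives
\begin{equation}\label{eq:Jduh}
\JJ(t)\le e^{-t}\JJ(0)+\int_0^te^{-(t-s)}j\big(Z\rho(1+\eta)\big)(s)\dd s .
\end{equation}
Since $\av{\nabla\eta}=0$, the cross term vanishes in
\[
j\big(Z\rho(1+\eta)\big)=\int\frac{|\nabla\rho|^2}\rho+\int\rho\Big\langle\frac{|\nabla\eta|^2}{1+\eta}\Big\rangle\le\JJ+\frac C\kappa(1+\JJ)I .
\]
We have used $|\nabla\eta|\le\|\nabla_xk_\rho\|_\infty\delta$ and~\eqref{eq:lip}. The right-hand side $y$ of~\eqref{eq:Jduh} then satisfies $y'\le C\kappa^{-1}I(1+y)$, which is the claim.

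This argument requires $\JJ$ to be locally bounded. By translation invariance and Lipschitz dependence on the data, $\rho(t)$ is locally bounded in $BV$, so $\nabla\eta$ is locally bounded. The same computation applied to the Picard iterates of the equation with $\eta$ and $Z$ frozen then gives $\JJ(t)\le\JJ(0)+C_Tt$.
\end{proof}
We record a consequence. Suppose that $\JJ\le C$, and that a probability density $h(t)$ solves $\partial_th+v\cdot\nabla h=\GG_\rho h-(1+\mu(t))h$ with $1+\mu\ge\kappa$. By~\eqref{eq:lip} we have $\|\nabla\GG_\rho h\|_1\le C$, so
\begin{equation}\label{eq:grad}
\|\nabla h(t)\|_1\le\|\nabla h(0)\|_1+C/\kappa .
\end{equation}

\section{Large-time limit}\label{sec:class}
\subsection{A linear problem}
We regard $\eta$, $\lambda$ and $g_t$ as given, and consider the linear equation
\begin{equation}\label{eq:U}
\partial_tU+v\cdot\nabla U=(1+\eta)\av U-(1+\lambda)U=-(1+\lambda)U^\perp+S,
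\end{equation}
where $r=\av U$, $U^\perp=U-r$ and $S=(\eta-\lambda)r$. It is solved by $U=F$. It can also be written
\begin{equation}\label{eq:ZU}
(\partial_t+v\cdot\nabla)(ZU)=ZQ,\qquad Q=(1+\eta)r-U,\qquad\av Q=0 .
\end{equation}
Since $1+\eta\ge0$ and $\av{1+\eta}=1$, it preserves positivity and mass, and $\int\av{|U|}\dd x$ is non-increasing. We denote Fourier coefficients in $x$ by $\hat U_\xi$, and set
\[
e_\xi(t)=\av{|\hat U_\xi|^2}_t,\qquad D_\xi(t)=\int_t^{t+1}\av{|\hat U^\perp_\xi|^2+|\hat S_\xi|^2}_s\dd s .
\]

\begin{lemma}[Energy and observability]\label{lem:obs}
If $\|U_0\|_{g_0}<\infty$, then $\|S\|_{g_t}^2\le CI\|r\|_2^2$ and
\begin{gather}
\dot e_\xi=\big\langle-(2+\lambda)|\hat U_\xi^\perp|^2+2\,{\rm Re}\,\overline{\hat U_\xi^\perp}\hat S_\xi\big\rangle\le-\tfrac12\av{|\hat U_\xi^\perp|^2}+2\av{|\hat S_\xi|^2},\label{eq:energy}\\
\av{|\hat U^\perp_\xi(t)|^2}_t+\Delta_\xi(g_t)\,e_\xi(t)\le CD_\xi(t).\label{eq:obs}
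\end{gather}
The constants depend only on $\|K\|_\infty$.
\end{lemma}
\begin{proof}
The bound on $S$ follows from~\eqref{eq:coef}.

\step The variation of $g_t$ contributes to $\dot e_\xi$ the term
\[
\av{\lambda|\hat U_\xi|^2}=\av{\lambda|\hat U^\perp_\xi|^2}+2\,{\rm Re}\,\overline{\hat r_\xi}\av{\lambda\hat U_\xi^\perp}.
\]
The term $-(1+\lambda)U^\perp$ contributes $-2\av{(1+\lambda)|\hat U_\xi^\perp|^2}-2\,{\rm Re}\,\overline{\hat r_\xi}\av{\lambda\hat U_\xi^\perp}$. As $\av S=0$ and $\lambda\ge-1$, we obtain~\eqref{eq:energy}.

\step By Duhamel's formula and the comparability of $g_{t+\tau}$ with $g_t$,
\[
\int_0^1\big\langle|e^{-i\tau\xi\cdot v}\hat U_\xi(t,v)-\hat r_\xi(t+\tau)|^2\big\rangle_t\dd\tau\le CD_\xi(t).
\]
We eliminate $\hat r_\xi$ by comparing two velocities:
\[
\iint\!\!\int_0^1\big|\hat U_\xi(t,v)-e^{i\tau\xi\cdot(v-v')}\hat U_\xi(t,v')\big|^2\dd\tau\,g_t({\rm d}v)g_t({\rm d}v')\le CD_\xi(t).
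\]
For $z,z'\in\mathbb C$ and $p\in\RR$, minimising in one of the variables $z,z'$ gives
\[
\int_0^1|z-e^{i\tau p}z'|^2\dd\tau\ge\Big(1-\Big|\int_0^1e^{i\tau p}\dd\tau\Big|^2\Big)\max(|z|,|z'|)^2\ge c\min(1,p^2)\max(|z|,|z'|)^2 .
\]
By the triangle inequality, this integral is then also at least $c|z-z'|^2$. These two lower bounds give~\eqref{eq:obs}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:class}}
By Proposition~\ref{prop:H}, $\int_0^\infty I<\infty$.

\step{\bf The subspace and the path.} Let
\[
\Gamma=\Big\{\xi\in2\pi\ZZ^d:\ \sum_{n\ge0}\Delta_\xi(g_n)<\infty\Big\}.
\]
Since $\Delta_{\xi\pm\xi'}\le2\Delta_\xi+2\Delta_{\xi'}$, this is a subgroup. Let $\xi_1,\dots,\xi_m$ be a basis of $\Gamma$, let $Y$ be its span, and let $\Pi$ be the orthogonal projection on $Y$. Choose $a_n\in Y$ such that $\xi_j\cdot a_n$ realises the minimum in $\Delta_{\xi_j}(g_n)$ for every $j$. Then
\[
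\epsilon_n^2:=\av{\min(1,|\Pi v-a_n|^2)}_n\le C\sum_j\Delta_{\xi_j}(g_n)
\]
is summable. We define
\[
w_n=a_n+\big\langle(\Pi v-a_n)\mathbf 1_{|\Pi v-a_n|\le1}\big\rangle_n,\qquad X(0)=0,\qquad\dot X=w_n\ \text{ on }(n,n+1).
\]
Note that $|w_n-a_n|\le\epsilon_n$. For $\xi\in\Gamma$ and $\tau\in[0,1]$, Taylor's formula shows that the function $z_\tau(v)=e^{-i\tau\xi\cdot(v-w_n)}-1$ satisfies
\begin{equation}\label{eq:z}
\av{|z_\tau|^2}_n+|\av{z_\tau}_n|\le C_\xi\,\epsilon_n^2 .
\end{equation}

If $\psi$ is $1$-Lipschitz on $Y$ and bounded by $1$, then on $[n,n+1]$
\begin{equation}\label{eq:BL}
\Big|\frac{\rm d}{{\rm d}t}\av{\psi(\Pi v)}\Big|=\big|\av{\lambda\,(\psi(\Pi v)-\psi(a_n))}\big|\le C\epsilon_n\sqrt I .
\end{equation}
The right-hand side is integrable on $[0,\infty)$. The projection of $g_t$ is thus Cauchy for the bounded Lipschitz distance, and converges to a probability measure. As $\epsilon_n\to0$, the limit is a Dirac mass $\delta_{v_\infty}$ and $w_n\to v_\infty$.

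\step{\bf Square-integrable data.} Let $U$ solve~\eqref{eq:U} with $\|U_0\|_{g_0}<\infty$. Summing~\eqref{eq:energy} over $\xi$ and using Gronwall's lemma, we find
\begin{equation}\label{eq:L2}
\sup_t\|U\|_{g_t}^2+\int_0^\infty\big(\|U^\perp\|_{g_t}^2+\|S\|_{g_t}^2\big)\dd t<\infty .
\end{equation}
By~\eqref{eq:obs}, $\|U^\perp(t)\|_{g_t}\to0$ and $\sum_n\|U^\perp(n)\|^2_{g_n}<\infty$. By~\eqref{eq:energy} and~\eqref{eq:L2}, each $e_\xi(t)$ has a limit, and
\begin{equation}\label{eq:dom}
\sum_\xi\sup_te_\xi(t)<\infty .
\end{equation}
If $\xi\notin\Gamma$, then $\sum_n\Delta_\xi(g_n)e_\xi(n)<\infty$ by~\eqref{eq:obs}, which forces $e_\xi(t)\to0$. If $\xi\in\Gamma$, then~\eqref{eq:ZU} gives, for $\tau\in[0,1]$,
\[
e^{i\tau\xi\cdot w_n}\hat r_\xi(n+\tau)-\hat r_\xi(n)=\av{z_\tau\hat U_\xi(n)}_n+\int_0^\tau e^{i\sigma\xi\cdot w_n}\av{z_{\tau-\sigma}\hat Q_\xi}_{n+\sigma}\dd\sigma .
\]
By~\eqref{eq:z}, the modulus of this expression is at most
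\[
C_\xi\Big(\epsilon_n^2+\|U^\perp(n)\|_{g_n}^2+\int_n^{n+1}\|Q\|_{g_t}^2\dd t\Big).
\]
This is summable in $n$, because $Q=\eta r-U^\perp$. Hence $e^{i\xi\cdot X(t)}\hat r_\xi(t)$ converges. By~\eqref{eq:dom}, $U(t,\cdot+X(t),\cdot)-r_\infty$ tends to $0$ in the norm $\|\cdot\|_{g_t}$, for some $r_\infty\in L^2(\TT^d)$ with spectrum in $\Gamma$. Such a function is invariant along $Y^\perp$.

\step{\bf General data.} The path $X$ does not depend on $U_0$, and~\eqref{eq:U} is a contraction in $L^1$. By density, the convergence just proved holds in $L^1({\rm d}x\,g_t)$ for every $U_0\in L^1({\rm d}x\,g_0)$. Taking $U_0=F_0$ gives~\eqref{eq:wave}.

\step{\bf A Lyapunov functional.} Assume $\|F_0\|_{g_0}<\infty$, and take $U=F$. By~\eqref{eq:L2}, $\|\rho\|_2$ is bounded, so $\|S\|_{g_t}^2\le CI\le C\|F^\perp\|_{g_t}^2$. Let
\[
\EE=\|F-1\|_{g_t}^2+C_1H .
\]
Since $0\le H\le\|F-1\|_{g_t}^2$, the functional $\EE$ is equivalent to $\|F-1\|_{g_t}^2=\sum_{\xi\ne0}e_\xi$. For large $C_1$, \eqref{eq:energy} and Proposition~\ref{prop:H} give $\EE(t)+\frac12\int_s^t\|F^\perp\|^2\le\EE(s)$. Summing~\eqref{eq:obs} over $\xi\ne0$, we obtain
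\begin{equation}\label{eq:decay}
\Delta(g_n)\,\EE(n)+\int_n^{n+1}I\le C\big(\EE(n)-\EE(n+1)\big).
\end{equation}
This holds in every dimension. If $d=1$, then $\Delta=\Delta_{2\pi}$. Arguing as in~\eqref{eq:BL} and using~\eqref{eq:decay}, the bounded Lipschitz length of the curve $g_t$ over $[n,n+1]$ is at most
\[
C\Big(\Delta(g_n)\int_n^{n+1}I\Big)^{1/2}\le C\big(\sqrt{\EE(n)}-\sqrt{\EE(n+1)}\big).
\]
The total length is finite, so $g_t$ converges.\qed

\section{Relaxation to a homogeneous state}\label{sec:relax}
In each case of Theorem~\ref{thm:relax} it is enough to prove that $\|F-1\|_{g_t}$ decays exponentially. Indeed, \eqref{eq:lam} then shows that $\log Z(t,\cdot)$ converges uniformly and exponentially fast to a bounded function $\log Z_\infty$, and we take $G=Z_\infty g_0$.

\subsection{Data of Maxwellian type}
We assume~(i) and put $\kappa=\min K>0$. Then~\eqref{A1} holds and $1+\eta\ge\kappa$. By Propositions~\ref{prop:H} and~\ref{prop:J}, $\JJ$ is bounded on $[0,\infty)$. We set
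\[
a(t)=\|\nabla A_{\rho(t)}\|_\infty,\qquad L(t)=1+\int_0^ta .
\]
\begin{proposition}[The velocities cannot concentrate quickly]\label{prop:spread}
For all $t\ge0$ we have $\Delta(g_t)\ge c/L(t)$.
\end{proposition}
For each $v\in\RR^d$, let $E^v(t)$ be the probability density which solves
\[
\partial_tE+v\cdot\nabla E=\GG_\rho E-(1+\mu^v)E,\qquad1+\mu^v=\int A_\rho E\dd x\in[\kappa,2],\qquad E(0)=1 .
\]
The proposition rests on the following lemma.
\begin{lemma}[Curvature of the fitness]\label{lem:curv}
Let $W_t(v)=\int_0^t\mu^v$. Then $ce^{W_t}\le Z(t,\cdot)\le Ce^{W_t}$, and for all $v,w\in\RR^d$
\[
|\mu^{v+w}+\mu^{v-w}-2\mu^v|(t)\le C\,a(t)\,|w|^2 .
\]
\end{lemma}
\begin{proof}
Fix $v$ and $t$, and write $E=E^v$ and $\mu=\mu^v$.

\step{\bf The dual equation.} For $s\le t$ consider
\begin{equation}\label{eq:dual}
-\partial_s\psi-v\cdot\nabla\psi=\GG_\rho^*\psi-(1+\mu)\psi .
\end{equation}
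It conserves $\int\psi E$. Let $\varphi$ be the solution with $\varphi_t=1$. Since $\kappa\int\rho\varphi\le\GG_\rho^*\varphi\le2\int\rho\varphi$, Duhamel's formula gives $\max\varphi_s\le(2/\kappa)\min\varphi_s$. As $\int\varphi_sE(s)=1$, we get $\kappa/2\le\varphi\le2/\kappa$. The first claim follows from the identity $Z(t,v)e^{-W_t(v)}=\int\varphi_0F_0(\cdot,v)$.

For another solution $\psi$, the ratio $q=\psi/\varphi$ satisfies
\[
-(\partial_s+v\cdot\nabla)q(y)=\int\frac{\rho(x)k_\rho(x,y)\varphi(x)}{\varphi(y)}\big(q(x)-q(y)\big)\dd x .
\]
The kernel is at least $\kappa^2\rho(x)/2$, so ${\rm osc}\,q_s\le e^{-\kappa^2(t-s)/2}{\rm osc}\,q_t$. If $\int\psi_tE(t)=0$, then $q_s$ has zero mean against $\varphi_sE(s)$, and therefore
\begin{equation}\label{eq:dualdecay}
\|\psi_s\|_\infty\le Ce^{-c(t-s)}\|\psi_t\|_\infty,\qquad\|\nabla\psi_s\|_\infty\le Ce^{-c(t-s)}\|\psi_t\|_{W^{1,\infty}} .
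\end{equation}
The second bound follows from the first by differentiating~\eqref{eq:dual}, because $1+\mu\ge\kappa$ and $\|\nabla\GG_\rho^*\psi\|_\infty\le C\|\psi\|_\infty$ by~\eqref{eq:lip}.

\step{\bf First differences.} Write $E^\pm=E^{v\pm w}$, $\mu^\pm=\mu^{v\pm w}$ and $D^\pm=E^\pm-E$. Then $\int D^\pm=0$, $|\mu^\pm-\mu|\le2\|D^\pm\|_1$, $D^\pm(0)=0$ and
\begin{equation}\label{eq:Dpm}
\big(\partial_s+v\cdot\nabla-\GG_\rho+1+\mu\big)D^\pm=-(\mu^\pm-\mu)(E+D^\pm)\mp w\cdot\nabla E^\pm .
\end{equation}
We test this equation against solutions of~\eqref{eq:dual} with $\int\psi E=0$, which removes the multiple of $E$. By~\eqref{eq:dualdecay} and~\eqref{eq:grad},
\[
\|D^\pm(t)\|_1\le C\int_0^te^{-c(t-s)}\big(|w|+\|D^\pm(s)\|_1^2\big)\dd s .
\]
A continuity argument gives $\|D^\pm\|_1\le C|w|$ for small $w$. For other $w$ this bound is trivial, as $\|D^\pm\|_1\le2$.

\step{\bf Second differences.} We add the two equations~\eqref{eq:Dpm}. Up to a multiple of $E$, the right-hand side is
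\[
-(\mu^+-\mu)D^+-(\mu^--\mu)D^--w\cdot\nabla(D^+-D^-).
\]
We test against the solution of~\eqref{eq:dual} with $\psi_t=A_{\rho(t)}-\int A_{\rho(t)}E(t)$, and integrate the last term by parts. Since $\|\psi_t\|_{W^{1,\infty}}\le Ca(t)$, \eqref{eq:dualdecay} yields
\[
|\mu^++\mu^--2\mu|(t)=\Big|\int\psi_t\,(D^++D^-)(t)\Big|\le Ca(t)|w|^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:spread}]
By Lemma~\ref{lem:curv}, the density of $g_t$ is comparable to $p=e^{W_t-V}$, uniformly in $t$, and
\[
p(v+w)+p(v-w)\ge2\sqrt{p(v+w)p(v-w)}\ge2e^{-CL(t)|w|^2}p(v).
\]
Let $\ell=L(t)^{-1/2}\le1$, and let $\Sigma=\{|e\cdot v-a_0|<\ell\}$ be a slab, with $|e|=1$. We take $w=2\ell e$ and integrate over $\Sigma$. The slabs $\Sigma\pm w$ do not meet $\Sigma$, so $g_t(\Sigma^c)\ge c\,g_t(\Sigma)$, and hence $g_t(\Sigma^c)\ge c$. As $|\xi|\ge1$ for $\xi\neq0$, we conclude that $\Delta(g_t)\ge c\ell^2$.
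\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relax} in case (i)]
We first show that
\begin{equation}\label{eq:a}
a(t)\le C\|\rho-1\|_1^{1/3}.
\end{equation}
We have $A_\rho(y)=\int\rho(y+z)K(M_\rho(y+z,|z|))\dd z$. When the derivative in $y$ falls on $\rho$, we replace $M_\rho$ by $M_1$ and integrate by parts in $z$. This bounds the term by $C\|\rho-1\|_1$. The other term is at most $C\sup_B|\int_B\nabla\rho|$, where $B$ ranges over balls. Replace $\mathbf 1_B$ by $(1-{\rm dist}(\cdot,B)/h)_+$. By~\eqref{eq:lip}, the shell where the two functions differ has mass at most $Ch$, so
\[
\Big|\int_B\nabla\rho\Big|\le h^{-1}\|\rho-1\|_1+C\sqrt{\JJ h}.
\]
Optimising in $h$ gives~\eqref{eq:a}.

By~\eqref{eq:decay}, Proposition~\ref{prop:spread} and~\eqref{eq:a},
\[
\EE(n+1)\le\Big(1-\frac c{L(n)}\Big)\EE(n),\qquad L(t)\le1+C\int_0^t\EE^{1/6}.
\]
At first $L(t)\le C(1+t)$, so $\EE$ decays like a negative power of $t$. Then $L(t)\le C(1+t)^{1-\beta}$ for some $\beta\in(0,1)$, so $\EE(t)\le Ce^{-ct^\beta}$. Then $L$ is bounded, and $\EE$ decays exponentially.
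\end{proof}

\subsection{Arbitrary kernels}
We now use the functional $\EE=\|F-1\|_{g_t}^2$. The convolution kernel $k_1$ is a probability density, so its non-zero Fourier modes have modulus at most $1-c_0$ for some $c_0>0$. By~\eqref{eq:coef}, \eqref{eq:pert} and~\eqref{eq:lam}, the source $S=\eta+(\rho-1)\eta-\rho\lambda$ satisfies, for each $v$,
\[
\|S-k_1*F^\perp\|_2\le C\|\rho-1\|_2\,\delta .
\]
Since $\int F^\perp\dd x=0$, the identity in~\eqref{eq:energy} gives
\begin{equation}\label{eq:local}
\dot\EE\le-\big(2c_0-C\|\rho-1\|_2\big)\|F^\perp\|_{g_t}^2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:relax} in case (ii)]
If $\Delta(g_0)=0$, then $F_0=1$ and the solution is stationary. Otherwise, recall that $\|\rho-1\|_2^2\le\EE$ and $\Delta\le1$. For small $\varepsilon_K$, \eqref{eq:local} gives $\dot\EE\le-c_0\|F^\perp\|_{g_t}^2$ for all times. Then~\eqref{eq:decay} follows from~\eqref{eq:obs} as before, with a constant depending only on $K$ and $d$. As long as $Z\ge1/2$ we have $\Delta(g_t)\ge\Delta(g_0)/2$, so $\EE(t)\le C\EE(0)e^{-c\Delta(g_0)t}$. By~\eqref{eq:lam},
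\[
|\log Z|\le C\sqrt{\EE(0)}/\Delta(g_0)\le C\varepsilon_K .
\]
For small $\varepsilon_K$ the bound $Z\ge1/2$ therefore persists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relax} in case (iii)]
Fix $T$, and write $C_T$ for constants depending on $K,d,R,T$. Since $I\le4$, Lemma~\ref{lem:obs} gives $\|F\|_{g_t}\le C_T$ on $[0,T]$. Hence $q=\mathbf 1_{[0,T]}\GG_\rho u$ satisfies $\|q\|_{g_0}\le C_T$. Solve $\partial_tu+v\cdot\nabla u+u=q$ for all $t\ge0$, and extend the solution by zero to $t<0$. Its Fourier transform in $(t,x)$ is
\[
\frac{\hat F_{0,\xi}(v)+\tilde q_\xi(\tau,v)}{m},\qquad m=1+i(\tau+\xi\cdot v).
\]
We integrate against $g_0$ and apply the Cauchy-Schwarz inequality, writing $|m|^{-2}=|m|^{-1/2}|m|^{-3/2}$. The second factor is bounded and integrable in $\tau$, so
\[
\int_0^T\|\rho-1\|_2^2\dd t\le C_T\,\omega(g_0).
\]
Since $\|F^\perp\|_{g_t}^2=\EE-\|\rho-1\|_2^2$, we deduce from~\eqref{eq:local} and~\eqref{eq:lam} that
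\[
\EE(T)\le e^{-2c_0T}R^2+C_T\sqrt{\omega(g_0)},\qquad|\log Z(T,\cdot)|\le C_T\sqrt{\omega(g_0)} .
\]
Moreover $\Delta(g_0)\ge1-\sqrt2\,\omega(g_0)$. Taking $T$ large and then $\omega_0$ small, we get $\Delta(g_T)\ge1/4$ and $\sqrt{\EE(T)}\le\varepsilon_K/4$. Case~(ii) applies from time $T$.
\end{proof}

\section{Flocking}\label{sec:flock}
In this section $\Omega$ is $\TT^d$ or $\RR^d$, and $K\in C^1$ is non-increasing and non-constant.

\subsection{The selection gradient}
\begin{proposition}[Non-zero selection]\label{prop:b}
There is a $C^\infty$ profile with $b\ne0$.
\end{proposition}
We first construct the function $\phi$ which enters the definition of $b$.
\begin{lemma}[Spectral gap]\label{lem:gap}
Let $\bar\rho$ be a profile and $O=\{\bar\rho>0\}$. There is a unique bounded function $\phi$ with $\GG_{\bar\rho}^*\phi=\phi$ and $\int\phi\bar\rho=1$. It is Lipschitz, positive on $O$, and $0\le\phi\le K(0)$. Moreover
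\[
\Big\|e^{t(\GG_{\bar\rho}-1)}h-\bar\rho\int\phi h\Big\|_1\le Ce^{-ct}\|h\|_1 .
\]
\end{lemma}
\begin{proof}
By~\eqref{eq:lip} and Ascoli's theorem, $h\mapsto\int k_{\bar\rho}(\cdot,y)h(y)\dd y$ is compact from $L^1$ to $C(\overline O)$. Moreover $\GG_{\bar\rho}(\bar\rho h)=\bar\rho Ph$, where $P$ is a Markov operator on $C(\overline O)$. So $\GG_{\bar\rho}$ is compact and power-bounded on $L^1$. Its spectrum lies in the closed unit disc, and the eigenvalue $1$ is isolated and semisimple.

An eigenfunction for $1$ is of the form $\bar\rho h$ with $Ph=h$. Since $k_{\bar\rho}(x,x)=K(0)>0$, the set where a real solution $h$ is maximal is both open and closed in $\overline O$. Hence $h$ is constant and the eigenvalue is simple. The rest of the spectrum has real part at most $1-c$. This gives the estimate, with $\phi\ge0$ because the semigroup is positive.

Finally, the formula $\phi(y)=\int k_{\bar\rho}(x,y)\phi(x)\bar\rho(x)\dd x$ shows that $\phi$ is Lipschitz and bounded by $K(0)$. It also shows that the zero set of $\phi$ in $O$ is open, and therefore empty.
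\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:b}]
We add a small but very dense cluster at the edge of a flock. Let $\rho_0$ be a smooth probability density which is positive exactly on $O_0=B(0,1/8)$, and let $z=(1/8,0,\dots,0)$. For small $m>0$, set $\ell=m^3$ and
\[
\bar\rho=\rho'+\rho'',\qquad\rho'=(1-m)\rho_0,\qquad\rho''(y)=m\,\ell^{-d}\rho_0\Big(\frac{y-z}\ell\Big).
\]
This is a profile, and distances within its support are Euclidean. Let $\pi=\phi\bar\rho\dd x$. We differentiate the formula for $\phi$ and use polar coordinates around $x$. The first component of $b$ is
\[
b_1=\int\beta(x)\,\pi({\rm d}x),\qquad\beta(x)=\int_0^\infty K'\big(M_{\bar\rho}(x,s)\big)(S'+S'')(N'+N'')\dd s .
\]
Here $S'$ and $N'$ are the integrals over the sphere $|y-x|=s$ of $\rho'(y)$ and $\rho'(y)(y_1-x_1)/s$. The quantities $S''$ and $N''$ are defined in the same way from $\rho''$. We have
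\[
|N'|\le S'\le C,\qquad|N''|\le S''\le Cm/\ell,\qquad\int S'\dd s\le1,\qquad\int S''\dd s=m .
\]
Hence $\beta(x)=\int K'(M_{\bar\rho})S''N''\dd s+O(1)$ as $m\to0$. We distinguish three regions.

\step On $\{x_1\ge1/8-\ell\}$ we have $|\beta|\le Cm^2/\ell=C/m$. The $\pi$-measure of this set tends to $0$, because $\phi\le K(0)$.

\step On $\{x_1<1/8-\ell\}$ we have $N''\ge0$, so $\beta\le C$.

\step As $x$ moves from $z$ to $0$, the mass $M_{\rho_0}(x,|x-z|)$ takes all values in $(0,1)$. So there is a closed ball $B\subset O_0$ on which $K'(M_{\rho_0}(x,|x-z|))<0$. For $x\in B$ and small $m$, the function $S''$ is supported in an interval of length $2\ell$, on which $K'(M_{\bar\rho})\le-c$ and $N''\ge cS''$. By the Cauchy-Schwarz inequality, $\beta\le-cm^2/\ell+C=-c/m+C$ on $B$.

\smallskip
As $m\to0$, $\bar\rho\to\rho_0$ in $L^1$. By~\eqref{eq:pert} and the uniqueness in Lemma~\ref{lem:gap}, $\phi$ converges weakly-$*$ to the function associated with $\rho_0$, which is positive on $B$. Thus $\pi(B)\ge c$, and $b_1\le-c/m+o(1/m)<0$ for small $m$.
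\end{proof}

\subsection{Proof of Theorem~\ref{thm:flock}}
The first assertion is Proposition~\ref{prop:b}. By Galilean invariance we take $v_*=0$. All velocities below lie in ${\rm supp}\,g_0$, which contains $0$ and is contained in $\{|v|\le\varepsilon\}$. We write $F^v=F(t,\cdot,v)$, $\lambda^v=\lambda(t,v)$, $\bar\rho^t=\bar\rho(\cdot-X(t))$ and $\phi^t=\phi(\cdot-X(t))$.

Let $\zeta$ be a small number, and let $\varepsilon_0$ be much smaller than $\zeta$. Let $[0,T)$ be the maximal interval on which
\begin{equation}\label{eq:boot}
\sup_v\|F^v-\bar\rho^t\|_1<\zeta,\qquad\int_0^tI<1 .
\end{equation}
Both quantities are continuous in time, because $F^v$ is locally bounded in $BV$, uniformly in $v$. We work on $[0,T)$, with constants that do not depend on $T,\zeta,\varepsilon_0,\varepsilon$.

\step{\bf Regularity.} We have $\delta\le2\zeta$, so $|\eta|,|\lambda|\le C\zeta\le1/2$. Proposition~\ref{prop:J} and~\eqref{eq:grad} give
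\begin{equation}\label{eq:reg}
\JJ\le C,\qquad\|\nabla F^v\|_1\le C .
\end{equation}

\step{\bf Dependence on the velocity.} The difference $D=F^v-F^0$ has zero integral and satisfies
\[
\partial_tD=\LL_tD-v\cdot\nabla F^v,\qquad\LL_th=\GG_\rho h-(1+\lambda^v)h-F^0\int\GG_\rho h .
\]
On functions of zero integral, let $\LL h=\GG_{\bar\rho}h-h-\bar\rho\int\GG_{\bar\rho}h$. Then $e^{t\LL}h=p-\bar\rho\int p$, with $p=e^{t(\GG_{\bar\rho}-1)}h$. By Lemma~\ref{lem:gap}, $e^{t\LL}$ decays exponentially in $L^1$. Fix $T_0$ such that $\|e^{T_0\LL}\|\le1/4$, and assume $\varepsilon_0T_0\le\zeta$.

On an interval $[t_0,t_0+T_0]$ we have $|X(t)-X(t_0)|\le\zeta$. By~\eqref{eq:pert} and~\eqref{eq:boot}, $\LL_t$ differs from the translate of $\LL$ by $X(t_0)$ by at most $C\zeta$ in operator norm. For small $\zeta$, Duhamel's formula and~\eqref{eq:reg} give
\[
\|D(t_0+T_0)\|_1\le\tfrac12\|D(t_0)\|_1+C|v|,
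\]
and $\|D(t)\|_1\le C(\|D(t_0)\|_1+|v|)$ at intermediate times. Therefore
\begin{equation}\label{eq:D}
\|F^v-F^0\|_1\le C\big(|v|+\varepsilon_0e^{-ct}\big).
\end{equation}

\step{\bf Selection.} Let $N(t,v)=Z(t,v)\int\phi^tF^v$. By~\eqref{eq:boot}, $\int\phi^tF^v=1+O(\zeta)$. The equation for $u=ZF$ gives
\[
\partial_t\log N=\frac{\int(v\cdot\nabla\phi^t+\chi)F^v}{\int\phi^tF^v},\qquad\chi=(\GG_\rho^*-1)\phi^t-\dot X\cdot\nabla\phi^t .
\]
The function $\chi$ does not depend on $v$, and $\|\chi\|_\infty\le C\zeta$ by~\eqref{eq:pert}. It follows that
\[
\partial_t\log\frac{N(t,v)}{N(t,0)}=b\cdot v+O(\zeta|v|)+O\big(\zeta\|F^v-F^0\|_1\big).
\]
We integrate in time and use~\eqref{eq:D} and~\eqref{A2}. For small $\zeta$, which is now fixed,
\begin{equation}\label{eq:sel}
-Ct|v|-C\le\log\frac{Z(t,v)}{Z(t,0)}\le-\frac\gamma2t|v|+C .
\end{equation}

\step{\bf Concentration.} Let $\Theta(t)=\av{|v|^2}_t\le\varepsilon^2$. Suppose that $\tau=\varepsilon t\ge1$, and set $r=\tau^{-1/(1+\alpha)}$, so that $r^{-\alpha}=\tau r$. By~\eqref{eq:sel} and~\eqref{A2}, for all $s>0$,
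\[
g_t(|v|>\varepsilon s)\le\frac{g_t(|v|>\varepsilon s)}{g_t(|v|\le\varepsilon r)}\le C\exp\Big(-\frac\gamma2\tau s+C\tau r\Big).
\]
The exponent is at most $-\gamma\tau s/4$ when $s\ge Cr$, and $1/\tau\le r$. Integrating against $2s\dd s$, we find $\Theta\le C\varepsilon^2r^2$. Since $\alpha<1$, we obtain
\begin{equation}\label{eq:Theta}
\Theta(t)\le C\varepsilon^2(1+\varepsilon t)^{-2/(1+\alpha)},\qquad\int_0^T\Theta\le C\varepsilon .
\end{equation}

\step{\bf The profile freezes.} Averaging~\eqref{eq:D} gives $\delta\le C(|v|+\sqrt\Theta+\varepsilon_0e^{-ct})$. Hence
\begin{equation}\label{eq:I}
\delta\le C\varepsilon_0,\qquad I\le C\big(\Theta+\varepsilon_0^2e^{-ct}\big),\qquad\int_0^TI\le C\varepsilon_0 .
\end{equation}
Since $\dot X=\av v$, the density $\tilde\rho(t)=\rho(t,\cdot+X(t))$ satisfies $\partial_t\tilde\rho+\nabla\cdot j=0$, where $j$ is a translate of $\av{(v-\dot X)F^\perp}$. Thus $\|j\|_1\le\sqrt{\Theta I}$. Mollifying at scale $h$ and using~\eqref{eq:reg}, we find
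\[
\|\tilde\rho(t)-\tilde\rho(s)\|_1\le Ch+\frac Ch\int_s^t\sqrt{\Theta I}.
\]
Optimising in $h$ gives
\begin{equation}\label{eq:cauchy}
\|\tilde\rho(t)-\tilde\rho(s)\|_1\le C\Big(\int_s^t(\Theta+I)\Big)^{1/2}\le C\sqrt{\varepsilon_0}.
\end{equation}
By~\eqref{eq:I} and~\eqref{eq:cauchy}, both quantities in~\eqref{eq:boot} are at most $C\sqrt{\varepsilon_0}$. For small $\varepsilon_0$ this forces $T=\infty$.

By~\eqref{eq:cauchy}, $\tilde\rho(t)$ converges in $L^1$ to a probability density $\rho_\infty$ with $\|\rho_\infty-\bar\rho\|_1\le C\sqrt{\varepsilon_0}$. This density is not constant, because $b\neq0$ implies that $\bar\rho$ is not constant. Finally $I(t)\to0$, which gives~\eqref{eq:wave}.\qed

\section{Discussion}\label{sec:disc}
\subsection{Optimality of the bound on the kernel}
Let $d\ge2$, and let $K$ vanish on $[1/2,1]$. Let $\sigma$ be a smooth probability density supported in $B(0,1/10)$, and let $e_1,e_2$ be the first two basis vectors. Then
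\[
f_t=\tfrac12\,\sigma(x-te_1)\,\delta_{e_1}+\tfrac12\,\sigma\big(x-\tfrac12e_2+te_1\big)\,\delta_{-e_1}
\]
solves~\eqref{eq:BD} on $\TT^d$, because each particle ranks all the members of its own cluster first. Positions and velocities remain correlated, so~\eqref{eq:wave} fails. Such kernels include $2\cdot\mathbf 1_{[0,1/2)}$, and smooth kernels whose maximum is arbitrarily close to $2$. Hence, for $d\ge2$, the constant $2$ in~\eqref{A1} cannot be increased and the condition $\theta<1$ cannot be removed.

\subsection{Consequences for the particle system}
For a non-increasing Lipschitz kernel and independent initial data, the one-particle marginal of the $N$-particle system converges in $L^1$ to $f_t$ at each fixed time~\cite{DPR}. For such kernels, our theorems thus describe the limit $N\to\infty$ followed by $t\to\infty$. In~\cite[Section 5.2]{BD}, the consensus reached by finite systems is contrasted with the behaviour of the continuum model. Theorem~\ref{thm:flock} shows that the continuum model can reach consensus as well. It does so by selection, at an extreme velocity fixed by the datum.

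\section{Conclusion}\label{sec:concl}
The equation of Blanchet and Degond has two stable large-time regimes for every non-constant, non-increasing $C^1$ kernel. One is the homogeneous state predicted by their conjecture. The other is a cohesive flock, produced by the asymmetry of ranks alone. Under~\eqref{A1}, every solution of finite entropy reaches one of these regimes or an intermediate banded one.

Three questions remain open. The first is to classify arbitrary data when $\sup K>2$, where several flocks can coexist. The second is whether the components of the velocity along $Y^\perp$ converge in law in Theorem~\ref{thm:class} when $d\ge2$. The third is whether the limits $N\to\infty$ and $t\to\infty$ commute in the flocking regime.

\appendix
\section{The entropy inequality}
\begin{lemma}\label{lem:key}
Assume~\eqref{A1}. Let $\rho$ be a probability density and $Ph(x)=\int k_\rho(x,y)h(y)\rho(y)\dd y$. With all integrals taken against $\rho\dd x$, let $h\ge0$ satisfy $\int h=1$ and $\int h\log h<\infty$. Then, with the convention $0\log0=0$,
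\[
\mathcal D:=\int(h-Ph)\log h\ \ge\ \frac{(1-\theta)^2}{216}\Big(\int|h-1|\Big)^2 .
\]
\end{lemma}
\begin{proof}
We may assume that $h$ is bounded below by a positive constant. The general case follows by considering $(1-\epsilon)h+\epsilon$, with monotone convergence on $\{h<1\}$ and dominated convergence elsewhere.

Let $p=h-1$, and let $p_0$ be a median of $p$. Choose a function $\sigma$ which takes each of the values $\pm1$ on a set of measure $1/2$, and such that $\sigma(p-p_0)\ge0$. Set
\[
a=\int\sigma p=\int|p-p_0|,\qquad R=\int|p-\sigma a| .
\]
The mean of $p$ on $\{\sigma=\pm1\}$ is $\pm a$. Hence $|p_0|\le a<1$, and $a\le\int|p|\le a+R$.

\step For each $x$, the function $k_\rho(x,\cdot)-1$ has mean zero, modulus at most $1$, and $L^1$ norm $\theta$. We integrate it against $p-p_0$, and then against $\sigma a+(p-\sigma a)$. This gives $|Ph-1|\le\min(a,\theta a+R)$. As $p\log h=|p|\,|\log h|$, we get
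\begin{equation}\label{eq:split}
\mathcal D\ge\int(|p|-a)|\log h|+\big((1-\theta)a-R\big)_+\int|\log h| .
\end{equation}

\step We claim that, pointwise,
\begin{equation}\label{eq:point}
(|p|-a)|\log(1+p)|-(p-\sigma a)\log(1+\sigma a)\ge\frac{(p-\sigma a)^2}{6(2+|p|)} .
\end{equation}
If $\sigma p\ge0$, the left-hand side equals $(p-\sigma a)\big(\log(1+p)-\log(1+\sigma a)\big)$, and the claim follows from the mean value theorem. If $\sigma p<0$, then $|p|\le|p_0|\le a$, and the left-hand side equals
\[
(a+|p|)\,|\log(1+\sigma a)|-(a-|p|)\,|\log(1+p)| .
\]
Here $|\log(1+\sigma a)|\ge a\log2$, while
\[
(a-|p|)\,|\log(1+p)|\le\frac{a-|p|}{1-|p|}\,|p|\le a|p|\le\frac a2(a+|p|).
\]
The left-hand side is thus at least $(\log2-\frac12)\,a(a+|p|)\ge(a+|p|)^2/12$. This proves~\eqref{eq:point}.

\step The function $(p-\sigma a)\log(1+\sigma a)$ has zero integral, and $\int(2+|p|)\le4$. By~\eqref{eq:point} and the Cauchy-Schwarz inequality, the first term in~\eqref{eq:split} is at least $R^2/24$. Also $\int|\log h|\ge\int p_-=\frac12\int|p|\ge a/2$. Hence
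\[
\mathcal D\ge\frac{R^2}{24}+\frac a2\big((1-\theta)a-R\big)_+ .
\]
If $R\ge(1-\theta)a/2$, then $\int|p|\le3R/(1-\theta)$ and the first term gives the result. Otherwise $\int|p|\le3a/2$ and $\mathcal D\ge(1-\theta)a^2/4$, which also gives the result.
\end{proof}

\end{document}
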